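\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Monotonicity of the period for van der Pol and Li\'enard equations
with sign-changing damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the limit cycle of the Li\'enard equation
$\ddot x+\mu f(x)\dot x+g(x)=0$, where the damping $f$ is even and changes sign
once on the positive axis, and the restoring force $g$ is odd and either linear
or soft. We prove that its period $T$ has positive derivative for every $\mu>0$.
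This applies in particular to the equations of van der Pol and Rayleigh, for
which we also prove that $T/\mu$ is strictly decreasing. The monotonicity of $T$
requires no convexity or growth condition on $f$. Examples show that it can fail
if $f$ changes sign three times, if $f$ is not even, or if the spring is hard.
\end{abstract}

\section{Introduction}\label{s:I}

This paper is concerned with the Li\'enard equation
\begin{equation}\label{e:E}
\ddot x+\mu f(x)\dot x+g(x)=0,\qquad \mu>0 .
\end{equation}
It describes an oscillator with restoring force $g$ and with a damping of shape
$f$ and strength $\mu$. If $f$ is negative near the equilibrium and positive far
from it, then the oscillations sustain themselves. The best known instance is the
van der Pol equation \cite{vdP}
\begin{equation}\label{e:vdP}
\ddot x+\mu(x^2-1)\dot x+x=0,
\end{equation}
which is also satisfied by the velocity in Rayleigh's equation
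$\ddot y+\mu(\dot y^3/3-\dot y)+y=0$ \cite{Rayleigh}. Equation \eqref{e:vdP} has
a unique limit cycle, which is almost harmonic for small $\mu$ and is a slow
relaxation oscillation for large $\mu$. The question we address is whether its
period $T(\mu)$ increases along the whole of this transition.

We write $F(x)=\int_0^x f$ and $G(x)=\int_0^x g$. The hypothesis on the damping is
\begin{itemize}
\item[(f)] $f\in C^0(\R)$ is even, $f<0$ in $(0,a)$ and $f\ge0$ in $(a,\infty)$
for some $a>0$, and $F(x)>0$ for some $x>0$.
\end{itemize}
The hypothesis on the restoring force is
\begin{itemize}
\item[(g)] $g\in C^1(\R)$ is odd, $g>0$ in $(0,\infty)$ and $G(\infty)=\infty$.
\end{itemize}
For the monotonicity of the period we also require that the spring is not hard,
in the following sense:
\begin{itemize}
\item[(s)] $0\le 2Gg'\le g^2$ in $(0,\infty)$.
\end{itemize}
Condition (s) holds for $g(x)=x$. It also holds whenever $g$ is nondecreasing and
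concave in $(0,\infty)$, as one sees by comparing the graph of $g$ with its
tangent lines.

\smallskip

The existence and the uniqueness of the limit cycle go back to
\cite{Dragilev,LS,Lienard}. Its period is well understood at the two ends of the
range of $\mu$. For \eqref{e:vdP} one has
\begin{equation}\label{e:asym}
T(\mu)=2\pi\Bigl(1+\frac{\mu^2}{16}+O(\mu^4)\Bigr)\ \text{ as }\mu\to0^+,
\qquad
\frac{T(\mu)}{\mu}\to3-2\log2\ \text{ as }\mu\to\infty;
\end{equation}
see \cite{AG} for the first formula and \cite{Cartwright,Dorodnitsyn} for the
second. The series for small $\mu$ was computed up to order $859$, and resummed,
in \cite{ABF}. The limiting shapes of the cycle for a general $f$ are described
in \cite{CN}.

Much less has been proved for intermediate values of $\mu$, as was already
remarked in \cite{Smith}, where a bound on the period is given. The global
results obtained since then concern mainly the amplitude: see
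\cite{CaoLiu,Odani} for upper bounds, and the recent paper \cite{LZ} for the
sharp lower bound $2$ in the case of \eqref{e:vdP}. The growth of $T$ is evident
in numerical computations, but we know of no proof of it, even for \eqref{e:vdP}.
There is a large literature on the monotonicity of the period function of a
\emph{center}, see for instance \cite{Chicone,CW,Sabatini}; the second inequality
in (s) appears in \cite{CW} as a criterion for the undamped equation. Those
results compare different orbits of one equation, and do not apply to an isolated
cycle that moves with a parameter. Since $f$ changes sign, the theory of rotated
vector fields \cite{Duff} does not apply directly either.

\smallskip

Theorem \ref{t:period} answers the question: under (f), (g) and (s) we have
$T'(\mu)>0$ for every $\mu>0$. This follows from a geometric property, Theorem
\ref{t:nested}, for which (s) is not needed: after a symmetrization and a
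rescaling, the limit cycles form a strictly nested family. In Theorem
\ref{t:upper} we bound the growth of $T$ from above, by showing that $T/\mu$
decreases for a class of equations that contains \eqref{e:vdP}. The conjecture
that the amplitude for \eqref{e:vdP} has a single critical point \cite{LZ} is not
treated here.

The proofs start from the classical reduction of \eqref{e:E} to a singular
first-order equation on each interval where $x$ is monotone. The cycle then
corresponds to two solutions that vanish at a singular point and are matched at a
regular one; the same scheme is used for bistable wavefronts in
\cite[Section 4]{BCM}. We combine the variation of $\mu$ with a dilation of the
phase plane, a device that goes back to Massera's uniqueness proof
\cite{Massera}. The main step is to take the mean of the outgoing and returning
speeds as the independent variable. Both $f$ and $g$ then disappear from the
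variational equations, and the sign of $f$ survives only as a differential
inequality for one coefficient.

\smallskip

The results are stated in Section \ref{s:main}. Section \ref{s:red} contains the
reduction, and Section \ref{s:est} the estimates for the reduced system. The
theorems are proved in Section \ref{s:proofs}. In Section \ref{s:ex} we construct
three examples in which the period is not increasing. Appendix \ref{s:app}
contains, for completeness, a proof of the basic properties of the cycle.

\section{Main results}\label{s:main}

Dots denote derivatives with respect to $t$, and periodic solutions are always
understood to be nonconstant. Equation \eqref{e:E} is equivalent to the $C^1$
system
\begin{equation}\label{e:sys}
\dot x=y-\mu F(x),\qquad \dot y=-g(x).
\end{equation}
The basic facts about its closed orbits hold under a condition of Li\'enard type
which is weaker than (f):
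\begin{itemize}
\item[(L)] $f\in C^0(\R)$ is even, $F<0$ in $(0,b)$ and $f\ge0$ in $(b,\infty)$
for some $b>0$, and $F(x)>0$ for some $x>0$.
\end{itemize}
Indeed, (f) implies (L) with $b=a$. The next statement is classical; see Appendix
\ref{s:app}.

\begin{proposition}\label{p:cycle}
Assume {\rm (L)} and {\rm (g)}. For every $\mu>0$ system \eqref{e:sys} has
exactly one closed orbit, which is hyperbolic and stable. Let $x(t,\mu)$ be the
corresponding solution of \eqref{e:E}, normalized by
\[
x(0,\mu)=0,\qquad \dot x(0,\mu)=:V(\mu)>0 .
\]
Then $V$, the least period $T$ and the amplitude $A=\max_t x$ are $C^1$ functions
of $\mu$, and $x$, $\dot x$ are $C^1$ functions of $(t,\mu)$.
\end{proposition}

Our first result is the monotonicity of the period.

\begin{theorem}\label{t:period}
Assume {\rm (f)}, {\rm (g)} and {\rm (s)}. Then $T'(\mu)>0$ for every $\mu>0$.
\end{theorem}

Three comments on the hypotheses are in order. First, (f) cannot be replaced by
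(L): the conclusion can fail when $f$ changes sign three times in $(0,\infty)$,
although the cycle is still unique (Example \ref{x:three}). Second, the evenness
of $f$ cannot be dropped (Example \ref{x:odd}). Third, the second inequality in
(s) cannot be dropped: the conclusion fails for $g(x)=x+x^3$ and a suitable $f$
satisfying (f) (Example \ref{x:hard}).

\smallskip

In one period the cycle passes twice through each position $x\in[0,A)$: first
with velocity $p(x,\mu)>0$, and then with velocity $-q(x,\mu)<0$. We call
\[
S:=\frac{p+q}{2}
\]
the \emph{mean speed}. It decreases strictly from $V$ to $0$ as $x$ goes from $0$
to $A$, see \eqref{e:SD}. Hence, for $\sigma\in(0,1)$, we can define
$X(\sigma,\mu)\in(0,A)$ by
\begin{equation}\label{e:X}
S\bigl(X(\sigma,\mu),\mu\bigr)=\sigma V(\mu).
\end{equation}

\begin{theorem}\label{t:nested}
Assume {\rm (f)} and {\rm (g)}, and set $\gamma:=\mu V'(\mu)/V(\mu)$. Then
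$0<\gamma<1$ and
\begin{equation}\label{e:key}
\mu\,\partial_\mu S<\gamma S\Bigl(1+\frac{2G}{pq}\Bigr)
\qquad\text{for every }x\in(0,A).
\end{equation}
As a consequence, for every $\sigma\in(0,1)$ the function
$\mu\mapsto G\bigl(X(\sigma,\mu)\bigr)/V(\mu)^2$ has negative derivative.
\end{theorem}

The meaning of Theorem \ref{t:nested} is clearest when $g(x)=x$. Rescale the graph
of $S$ by the factor $1/V$ in both directions, so that it starts from the point
$(0,1)$. The rescaled graph then moves strictly toward the vertical axis as $\mu$
grows. On the other hand $T=4\int_0^1 (V/X)\,d\sigma$ by \eqref{e:T} below, so the
period increases.

\smallskip

The last theorem gives an estimate in the opposite direction.

\begin{theorem}\label{t:upper}
Let $g(x)=x$ and assume {\rm (f)}. Suppose moreover that $f\in C^1(\R)$, that
$f'\ge0$ in $(0,\infty)$, and that $f(x)/x$ is nondecreasing in $(a,\infty)$. Then
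$\mu T'(\mu)<T(\mu)$ for every $\mu>0$.
\end{theorem}

The cycle of $m\ddot x+\mu f(x)\dot x+x=0$ has period $\sqrt m\,T(\mu/\sqrt m)$.
Under the hypotheses of Theorem \ref{t:upper} this period is therefore strictly
increasing both in the damping $\mu$ and in the mass $m$. The function
$f(x)=x^2-1$ satisfies these hypotheses. Together with \eqref{e:asym}, Theorems
\ref{t:period} and \ref{t:upper} thus give the following statement.

\begin{corollary}\label{c:vdP}
For the van der Pol and Rayleigh equations we have $0<T'(\mu)<T(\mu)/\mu$ for
every $\mu>0$. Hence $T$ is an increasing diffeomorphism of $(0,\infty)$ onto
$(2\pi,\infty)$, and $T/\mu$ is a decreasing diffeomorphism of $(0,\infty)$ onto
$(3-2\log2,\infty)$.
\end{corollary}

\section{Reduction to a singular first-order system}\label{s:red}

From now on $h:=\mu f$. For functions that depend on the position, a prime denotes
the derivative with respect to $x$.

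\subsection{The two arcs of a closed orbit}\label{ss:arcs}

In this subsection we assume (L) and (g) and consider any closed orbit of
\eqref{e:sys}; Proposition \ref{p:cycle} is not used.

The origin is the only equilibrium, so closed orbits surround it and are nested.
The map $(x,y)\mapsto(-x,-y)$ sends a closed orbit to a closed orbit enclosing the
same area, hence to itself. It follows that $x(t+T/2)=-x(t)$. The orbit meets each
half of the $y$-axis once, by transversality. Thus we may assume
\[
x(0)=x(T/2)=0,\qquad \dot x(0)=-\dot x(T/2)=V>0,\qquad x>0\ \text{ in }(0,T/2).
\]
At a critical point of $x$ in $(0,T/2)$ we have $\ddot x=-g(x)<0$. So there is
exactly one such point $t_A$, and $x(t_A)=A$. Each position $x\in[0,A)$ is reached
at one time $t_1(x)\in[0,t_A)$ and at one time $t_2(x)\in(t_A,T/2]$. The speeds
$p=\dot x(t_1)$ and $q=-\dot x(t_2)$ are positive in $[0,A)$ and solve
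\begin{equation}\label{e:pq}
p'=-h-\frac gp,\qquad q'=h-\frac gq,\qquad p(0)=q(0)=V,\qquad p(A)=q(A)=0 .
\end{equation}
Set $S=(p+q)/2$ and $D=(p-q)/2$. Then $pq=S^2-D^2$ and
\begin{equation}\label{e:SD}
S'=-\frac{gS}{pq},\qquad D'=-h+\frac{gD}{pq},\qquad (SD)'=-hS .
\end{equation}
In particular, with $X$ as in \eqref{e:X},
\begin{equation}\label{e:T}
T=2\int_0^A\Bigl(\frac1p+\frac1q\Bigr)dx=4\int_0^A\frac{S}{pq}\,dx
=4V\int_0^1\frac{d\sigma}{g(X)} .
\end{equation}

\begin{lemma}\label{l:D}
We have $A>b$ and $D>0$ in $(0,b]$. Moreover, $0\le D\le CS^2$ in $[b,A]$ for some
constant $C$.
\end{lemma}

\begin{proof}
For $0<x\le\min\{b,A\}$, formula \eqref{e:SD} and an integration by parts give
\[
(SD)(x)=-\mu F(x)S(x)+\mu\int_0^xFS'>0 .
\]
Since $SD$ vanishes at $A$, the first two claims follow. For $x\in[b,A]$ we have
$(SD)(x)=\int_x^AhS$. As $S$ is decreasing, this yields
$0\le D(x)\le(A-x)\max_{[b,A]}h$. Finally $pq\le S^2$, so that $(S^2)'\le-2g$ and
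$S(x)^2\ge2(A-x)\min_{[b,A]}g$.
\end{proof}

\subsection{Differentiation with respect to $\mu$}

In the rest of this section, and in Section \ref{s:est}, we assume (f) and (g).
For $x\in[0,A)$ we set
\[
P:=\mu\,\partial_\mu p,\qquad Q:=\mu\,\partial_\mu q,\qquad
\gamma:=\frac{\mu V'(\mu)}{V(\mu)} .
\]
The equations in \eqref{e:pq} are regular in $[0,A)$. Hence $P$ and $Q$ exist and
solve
\begin{equation}\label{e:PQ}
P'=\frac{g}{p^2}P-h,\qquad Q'=\frac{g}{q^2}Q+h,\qquad P(0)=Q(0)=\gamma V .
\end{equation}
They may be unbounded near $A$. The next lemma expresses the fact that the two
arcs end at the same point for every $\mu$.

\begin{lemma}\label{l:end}
The functions $pP$ and $qQ$ are bounded in $[0,A)$, locally uniformly in $\mu$.
They have the same finite limit as $x\to A^-$.
\end{lemma}

\begin{proof}
The function $W:=\mu(\dot x\,\partial_\mu\dot x-\ddot x\,\partial_\mu x)$ is
continuous in $(t,\mu)$. Differentiate the identities
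$\dot x(t,\mu)=p(x(t,\mu),\mu)$ and $\dot x(t,\mu)=-q(x(t,\mu),\mu)$ with respect
to $\mu$, and use $\ddot x=pp'$ and $\ddot x=qq'$, respectively. This gives
$pP=W(t_1)$ and $qQ=W(t_2)$. Both tend to $W(t_A)$.
\end{proof}

We put $N:=\mu\,\partial_\mu S-\gamma S=\frac12(P+Q)-\gamma S$. By the implicit
function theorem $X$ is of class $C^1$, and by \eqref{e:X}, \eqref{e:SD}
\begin{equation}\label{e:dX}
\mu\,\partial_\mu X=-\frac{N}{S'}=\frac{Npq}{gS}\qquad\text{at }x=X(\sigma,\mu).
\end{equation}

\begin{proposition}\label{p:dT}
If {\rm (s)} also holds, then
\begin{equation}\label{e:dT}
\mu T'(\mu)=\gamma T-4\int_0^A\frac{g'}{g^2}\,N\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mu$ vary in a compact neighborhood of some $\mu_0>0$. We claim that
$|N|pq/S\le CG$ in $(0,A)$, with $C$ independent of $\mu$. Since $A>a$, the speeds
$p$ and $q$ are bounded away from $0$ in $[0,a/2]$. There the claim follows from
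$N(0)=0$ and
\[
N'=g\Bigl(\frac{P}{2p^2}+\frac{Q}{2q^2}+\frac{\gamma S}{pq}\Bigr).
\]
In $[a/2,A)$ it follows from $G\ge G(a/2)$, Lemma \ref{l:end} and the inequality
$|N|pq/S\le|pP|+|qQ|+|\gamma|V^2$.

By the claim, \eqref{e:dX} and (s), we have
$|\mu\,\partial_\mu\log g(X)|\le CGg'/g^2\le C/2$. Therefore $1/g(X(\sigma,\mu))$
and its $\mu$-derivative are bounded by a constant times the integrable function
$1/g(X(\sigma,\mu_0))$. So the last integral in \eqref{e:T} can be differentiated
under the integral sign:
\[
\mu T'(\mu)=\gamma T-4V\int_0^1\frac{g'(X)}{g(X)^2}\,\mu\,\partial_\mu X\,d\sigma .
\]
The substitution $\sigma=S(x)/V$ and \eqref{e:dX} give \eqref{e:dT}.
\end{proof}

\subsection{The mean speed as independent variable}

The variable $s:=\log(V/S)$ increases from $0$ to $\infty$ as $x$ goes from $0$ to
$A$, and $ds/dx=g/(pq)$. Let $s_a>0$ be its value at $x=a$. We regard
\begin{equation}\label{e:new}
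u:=\frac DS,\qquad \alpha:=\frac{P-D}{S},\qquad \beta:=\frac{Q+D}{S},\qquad
\theta:=\gamma\Bigl(1+\frac{2G}{S^2}\Bigr)
\end{equation}
as functions of $s$, and denote their derivatives by a subscript. Note that
$p=S(1+u)$ and $q=S(1-u)$. Inequality \eqref{e:key} becomes
\begin{equation}\label{e:key2}
\frac{\alpha+\beta}{2}-\theta<(\theta-\gamma)\frac{u^2}{1-u^2}.
\end{equation}

\begin{proposition}\label{p:red}
The functions in \eqref{e:new} satisfy
\begin{equation}\label{e:red}
\begin{gathered}
\alpha_s=\frac{2(\alpha-u^2)}{1+u},\qquad
\beta_s=\frac{2(\beta-u^2)}{1-u},\qquad
\theta_s=2(\theta-\gamma u^2),\\[1mm]
\alpha(0)=\beta(0)=\theta(0)=\gamma,\qquad
\lim_{s\to\infty}e^{-2s}(\beta-\alpha)=0 .
\end{gathered}
\end{equation}
The coefficient $u$ belongs to $C^0[0,\infty)\cap C^1(0,\infty)$, and
\begin{equation}\label{e:u}
0\le u<1,\qquad u>0\ \text{ in }(0,s_a],\qquad \int_0^\infty u\,ds<\infty,\qquad
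u_s\le2u\ \text{ in }[s_a,\infty).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{e:SD} and \eqref{e:PQ}, the term $h$ cancels in the derivatives of $P-D$
and $Q+D$:
\[
(P-D)_s=\frac qp\,P-D,\qquad (Q+D)_s=\frac pq\,Q+D .
\]
Since $S_s=-S$, we obtain
\[
\alpha_s=\alpha+\frac{1-u}{1+u}(\alpha+u)-u,\qquad
\beta_s=\beta+\frac{1+u}{1-u}(\beta-u)+u,
\]
which are the first two equations. The third one follows from
$G_s=pq=S^2(1-u^2)$, and the initial values follow from $D(0)=G(0)=0$.

Lemma \ref{l:D}, with $b=a$, and the positivity of $q$ give the first two
properties in \eqref{e:u}. The lemma also gives $u\le CS=CVe^{-s}$ for $s\ge s_a$,
whence the third. For $s\ge s_a$ we have $h\ge0$, so $SD=V^2e^{-2s}u$ is
nonincreasing; this is the fourth property.

Finally, $p/S$ and $q/S$ tend to $1$ as $s\to\infty$. Hence
$S^2(\beta-\alpha)=SQ-SP+2SD\to0$ by Lemma \ref{l:end}.
\end{proof}

\section{Estimates for the first-order system}\label{s:est}

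In this section we prove \eqref{e:key}. We repeatedly use the following
consequence of the variation of constants formula. Let $w_s=cw+r$, with $c$, $r$
continuous and $r\ge0$. If $w\ge0$ (respectively, $w>0$) at some point, then the
same holds to the right of that point. Moreover, $w$ is positive as soon as $r$
has been positive on an interval in between.

We begin with the information carried by the condition at infinity in
\eqref{e:red}.

\begin{lemma}\label{l:back}
We have $0<\gamma<1$. Moreover, $\beta\le\max\{\alpha,u\}$ in $[s_a,\infty)$.
\end{lemma}

\begin{proof}
Subtracting the first two equations in \eqref{e:red} gives
\[
(\beta-\alpha)_s=\frac{2(\beta-\alpha)}{1+u}+\frac{4u(\beta-u^2)}{1-u^2}.
\]
Let $E(s):=\exp\bigl(-\int_0^s2/(1+u)\bigr)$. Since $u$ is integrable,
$E(s)\le Ce^{-2s}$, and so $E(\beta-\alpha)\to0$ at infinity. Thus, for every
$s_1\ge0$,
\begin{equation}\label{e:tail}
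E(s_1)\bigl(\alpha(s_1)-\beta(s_1)\bigr)
=\int_{s_1}^\infty\frac{4Eu\,(\beta-u^2)}{1-u^2}\,ds .
\end{equation}

For $s_1=0$ the left-hand side vanishes. If $\gamma\le0$, then $\beta\le0$
everywhere, and the integral is negative. If $\gamma\ge1$, then $\beta\ge1$
everywhere, because $(\beta-1)_s=2(\beta-1)/(1-u)+2(1+u)$, and the integral is
positive. Hence $0<\gamma<1$.

Now let $s_1\ge s_a$ and suppose $\beta(s_1)>u(s_1)$. By the last inequality in
\eqref{e:u},
\[
(\beta-u)_s\ge\frac{2(\beta-u^2)}{1-u}-2u=\frac{2(\beta-u)}{1-u}
\qquad\text{for }s\ge s_1 .
\]
So $\beta>u\ge u^2$ in $[s_1,\infty)$, and \eqref{e:tail} gives
$\alpha(s_1)\ge\beta(s_1)$.
\end{proof}

We now distinguish two regions, according to the sign of $f$.

\subsection{The region of negative damping}

\begin{proposition}\label{p:neg}
Inequality \eqref{e:key} holds for $x\in(0,a]$.
\end{proposition}

\begin{proof}
Here it is simpler to keep $x$ as the variable. Set
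\[
Y_1:=P-\gamma\Bigl(p+\frac{2G}{p}\Bigr),\qquad
Y_2:=\gamma\Bigl(q+\frac{2G}{q}\Bigr)-Q .
\]
Then $Y_1(0)=Y_2(0)=0$, and \eqref{e:key} is the inequality $Y_2>Y_1$. From
\eqref{e:pq} and \eqref{e:PQ} we compute
\[
Y_1'=\frac{g}{p^2}Y_1-h\Bigl(1-\gamma+\frac{2\gamma G}{p^2}\Bigr),\qquad
Y_2'=\frac{g}{q^2}Y_2-h\Bigl(1-\gamma+\frac{2\gamma G}{q^2}\Bigr).
\]
Since $h<0$ in $(0,a)$ and $0<\gamma<1$, we have $Y_1>0$ in $(0,a]$. Moreover,
\[
(Y_2-Y_1)'=\frac{g}{q^2}(Y_2-Y_1)
+\Bigl(\frac1{q^2}-\frac1{p^2}\Bigr)\bigl(gY_1-2\gamma Gh\bigr).
\]
The last term is positive in $(0,a)$, because $p>q$ there by Lemma \ref{l:D}.
Hence $Y_2>Y_1$ in $(0,a]$.
\end{proof}

\subsection{The region of nonnegative damping}

Beyond $a$ the previous argument breaks down, since $gY_1-2\gamma Gh$ has no
definite sign. We replace it by three inequalities that follow from the initial
conditions in \eqref{e:red}, and then combine them with Lemma \ref{l:back}. Note
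that $\theta_s=2(\theta-\gamma)+2\gamma(1-u^2)$. So $\theta$ is strictly
increasing, and $\theta>\gamma$ for $s>0$.

\begin{lemma}\label{l:forward}
At every $s_1>0$ we have:
\begin{enumerate}[(i)]
\item $\alpha<\theta$;
\item $\beta(2-\beta)\le(2-\gamma)\theta$;
\item $\alpha\beta\le\theta^2$, provided that $\theta(s_1)<1/3$ and
$\beta(s_1)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{e:red},
\[
(\theta-\alpha)_s=\frac{2(\theta-\alpha)}{1+u}
+\frac{2u}{1+u}\bigl(\theta-\gamma u^2+(1-\gamma)u\bigr).
\]
The last term is nonnegative, and it is positive in $(0,s_a]$.

(ii) Let $\psi:=\beta(2-\beta)$. We have the identity
\[
\psi_s=\frac{4(1-\beta)(\beta-u^2)}{1-u}
=2\psi-2u^2-2\,\frac{1+u}{1-u}\,(\beta-u)^2 .
\]
Hence $w:=(2-\gamma)\theta-\psi$ satisfies $w(0)=0$ and
$w_s\ge2w+2(1-\gamma)^2u^2$. So $w\ge0$.

(iii) We may assume $\alpha(s_1)>0$. By \eqref{e:red}, if $\alpha$ or $\beta$ is
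nonpositive at some point, then it remains so. Thus both are positive in
$[0,s_1]$. In this interval $\theta<1/3$, so that $\alpha<1/2$ by (i) and
$\psi<2/3$ by (ii). Now $\beta(0)=\gamma<1/3$, and $\beta=1/2$ would give
$\psi=3/4$. Hence also $\beta<1/2$ in $[0,s_1]$. Using $\gamma\le\theta$ we get,
in that interval,
\begin{align*}
\Bigl(\log\frac{\alpha\beta}{\theta^2}\Bigr)_s
&=\frac{2}{1+u}\Bigl(1-\frac{u^2}{\alpha}\Bigr)
+\frac{2}{1-u}\Bigl(1-\frac{u^2}{\beta}\Bigr)-4+\frac{4\gamma u^2}{\theta}\\
&\le\frac{4(1-2u^2)}{1-u^2}-4+4u^2=-\frac{4u^4}{1-u^2}\le0 .
\end{align*}
Since $\alpha\beta=\theta^2$ at $s=0$, the claim follows.
\end{proof}

\begin{proposition}\label{p:pos}
Inequality \eqref{e:key} holds for $x\in[a,A)$.
\end{proposition}

\begin{proof}
We prove \eqref{e:key2} at a fixed $s\ge s_a$. If $\beta\le\theta$, then its
left-hand side is negative by Lemma \ref{l:forward} (i), and we are done. Assume
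then $d:=\beta-\theta>0$. In this case $\beta>\alpha$, and Lemma \ref{l:back}
gives
\begin{equation}\label{e:chain}
0<\gamma<\theta<\beta\le u<1 .
\end{equation}
Lemma \ref{l:forward} (ii) can be rewritten as
$d\,(2-\beta-\theta)\le\theta(\theta-\gamma)$. By \eqref{e:chain} this implies
\begin{equation}\label{e:d}
d<(\theta-\gamma)\frac{u}{2(1-u)} .
\end{equation}

\emph{Assume $u\ge1/3$.} Then $1+u\le4u$. By Lemma \ref{l:forward} (i) and
\eqref{e:d},
\[
\frac{\alpha+\beta}{2}-\theta<\frac d2<(\theta-\gamma)\frac{u}{4(1-u)}
\le(\theta-\gamma)\frac{u^2}{1-u^2}.
\]

\emph{Assume $u<1/3$.} By \eqref{e:chain}, Lemma \ref{l:forward} (iii) applies and
gives $\alpha\le\theta^2/\beta$. Also $d<(\theta-\gamma)u$ by \eqref{e:d}, and
$\theta-\gamma<\beta$. Therefore
\[
\frac{\alpha+\beta}{2}-\theta\le\frac{d^2}{2\beta}
<\frac{(\theta-\gamma)^2u^2}{2\beta}<(\theta-\gamma)\frac{u^2}{1-u^2}. \qedhere
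\]
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:nested}]
Lemma \ref{l:back} gives $0<\gamma<1$, and Propositions \ref{p:neg} and
\ref{p:pos} give \eqref{e:key}. The latter can be written as
\begin{equation}\label{e:N}
N<\frac{2\gamma GS}{pq}\qquad\text{in }(0,A).
\end{equation}
Then, by \eqref{e:dX},
\[
\mu\,\partial_\mu\frac{G(X)}{V^2}
=\frac1{V^2}\Bigl(\frac{Npq}{S}-2\gamma G\Bigr)\Big|_{x=X}<0 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:period}]
By (s) we have $g'\ge0$, and $g'$ does not vanish identically in $(0,A)$ because
$g(0)=0<g(A)$. We insert \eqref{e:N} in \eqref{e:dT} and use \eqref{e:T}. This
gives
\[
\mu T'(\mu)>4\gamma\int_0^A\Bigl(1-\frac{2Gg'}{g^2}\Bigr)\frac{S}{pq}\,dx .
\]
The right-hand side is nonnegative by (s), since $\gamma>0$.
\end{proof}

The next proof uses a different formula for $T'$. It involves the periodic
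solution of the adjoint variational equation, as is usual in the perturbation
theory of cycles \cite{Malkin}.

\begin{proof}[Proof of Theorem \ref{t:upper}]
We write $h$ also for $h(x(t))$, which is a $T/2$-periodic function of $t$. The
linearization of \eqref{e:E} along the cycle is
$\mathcal L\zeta:=\ddot\zeta+\frac{d}{dt}(h\zeta)+\zeta$, and the adjoint equation
is
\begin{equation}\label{e:adj}
\ddot z-h\dot z+z=0 .
\end{equation}

\emph{Step 1: a formula for $T'$.} The quantity $xz+\dot x\dot z$ is constant for
every solution of \eqref{e:adj}. It vanishes exactly for the multiples of
$\dot x\exp(\int_0^th)$. Hence the solutions with
\begin{equation}\label{e:norm}
xz+\dot x\dot z=1
\end{equation}
form an affine line. The map $z\mapsto-z(\cdot+T/2)$ sends this line to itself.
Its linear part is the multiplication by $\exp(\int_0^{T/2}h)$, which differs from
$1$ because the cycle is hyperbolic. Let $z$ be its fixed point, so that
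$z(t+T/2)=-z(t)$. Then $\int_0^Tz\,\mathcal L\zeta\,dt=0$ for every $T$-periodic
$\zeta$ of class $C^2$.

Set $\kappa:=\mu T'/T$. The function $\zeta=\mu\,\partial_\mu x+\kappa t\dot x$ is
$T$-periodic. Since $\mathcal L(\mu\,\partial_\mu x)=-h\dot x$ and
$\mathcal L(t\dot x)=2\ddot x+h\dot x$, equation \eqref{e:E} gives
$\mathcal L\zeta=(1+\kappa)\ddot x+(1-\kappa)x$. We multiply by $z$, integrate by
parts and use \eqref{e:norm}. The result is
\begin{equation}\label{e:dT2}
T-\mu T'=2\int_0^T\dot x\dot z\,dt=4\int_0^{T/2}\dot x\dot z\,dt .
\end{equation}
We also take $\zeta=x$, for which $\mathcal Lx=\mu xf'(x)\dot x$. With
$\Delta(x):=z(t_2(x))-z(t_1(x))$, this choice gives
\begin{equation}\label{e:scale}
\int_0^Axf'(x)\Delta(x)\,dx=0 .
\end{equation}

\emph{Step 2: the shape of $z$.} By \eqref{e:norm} we have
$\dot z(0)>0>\dot z(T/2)$ and $z(t_A)=1/A$. At a zero of $\dot z$ in $(0,T/2)$ we
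have $\ddot z=-z=-1/x<0$. So there is exactly one such zero $t_*$, with $\dot z>0$
in $[0,t_*)$ and $\dot z<0$ in $(t_*,T/2]$.

Since $f$ is nondecreasing and $\int_0^AhS=0$, we have $f(A)>0$. Hence
$f'\not\equiv0$ in $(0,A)$, and $SD=\int_x^AhS>0$ in $[a,A)$. With Lemma \ref{l:D}
this gives $p>q$ in the whole of $(0,A)$. By \eqref{e:norm},
\[
\Delta'=\frac{1-xz(t_2)}{q^2}-\frac{1-xz(t_1)}{p^2}.
\]
If $\Delta(x)=0$ for some $x\in(0,A)$, then $t_1(x)<t_*<t_2(x)$, and so
$\Delta'(x)=p\,\dot z(t_1)\,(q^{-2}-p^{-2})>0$. Thus $\Delta$ has at most one zero
in $(0,A)$, and by \eqref{e:scale} it has one. It follows that $\Delta<0$ near $0$
and $\Delta>0$ near $A$. Since $\Delta(0)=2z(T/2)$, we conclude that
\[
z(T/2)\le0\qquad\text{and}\qquad t_*\ge t_A .
\]
In particular $\dot z>0$ in $(0,t_A)$, and $z\ge\min\{1/A,z(T/2)\}=z(T/2)$ in
$[t_A,T/2]$.

\emph{Step 3: the returning arc is concave.} In $(t_A,T/2)$ we have
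$\ddot x=qq'=hq-x$. Suppose that $hq>x$ at some $x_1\in(0,A)$; then $x_1>a$. To
the right of $x_1$, and as long as $(h/x)\,q>1$, the factor $q$ is increasing and
the factor $h/x$ is positive and nondecreasing. So $(h/x)\,q>1$ in $[x_1,A)$,
which contradicts $q(A)=0$. Hence $\ddot x\le0$ in $(t_A,T/2)$.

\smallskip

By Steps 2 and 3,
\[
\int_0^{t_A}\dot x\dot z\,dt>0,\qquad
\int_{t_A}^{T/2}\dot x\dot z\,dt
=-\int_{t_A}^{T/2}\ddot x\,\bigl(z-z(T/2)\bigr)\,dt\ge0 ,
\]
and the theorem follows from \eqref{e:dT2}.
\end{proof}

\section{Examples}\label{s:ex}

The three examples announced after Theorem \ref{t:period} come from a single
construction, in which the damping is concentrated in a thin strip.

Let $g(x)=x+kx^3$ with $k\ge0$. Denote by $T_0(v)$ the period of the solution of
$\ddot x+g(x)=0$ that crosses $x=0$ with speed $v>0$. Let $\Phi\not\equiv0$ be
smooth, with compact support in an interval $(-R,R)$. Let $\Theta$ be smooth, odd,
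nondecreasing and equal to $1/2$ in $[R,\infty)$. For $\eps>0$ we take
\[
f_\eps(x):=\frac{d}{dx}\Bigl[\Phi\Bigl(\frac x\eps\Bigr)
+\eps^2\,\Theta\Bigl(\frac x\eps\Bigr)\Bigr],
\]
and for $r>\max|\Phi|$ we define
\[
I(r):=-\int_{-R}^R\frac{\xi\,\Phi(\xi)}{r^2-\Phi(\xi)^2}\,d\xi,\qquad
J(r):=\frac1r\int_{-R}^R\frac{\Phi(\xi)^2}{r^2-\Phi(\xi)^2}\,d\xi .
\]

\begin{lemma}\label{l:thin}
Suppose that $I>0$ and $dI/dr<0$ in $[r_1,r_2]$, where $\max|\Phi|<r_1<r_2$. Then,
for small $\eps$, equation \eqref{e:E} with $f=f_\eps$ has a continuous family of
periodic solutions, indexed by $r\in[r_1,r_2]$, with the following properties. The
corresponding value $\mu=\mu_\eps(r)$ is strictly decreasing in $r$, and the
period is
\begin{equation}\label{e:thin}
T_0\bigl(r\sqrt{I(r)}\bigr)+2\eps\,\frac{J(r)}{\sqrt{I(r)}}+O(\eps^2).
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi=x/\eps$ and $\delta=\eps^2$. In the strip $|\xi|\le R$, the speeds $p$ and
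$q$ of solutions that cross it to the right and to the left, respectively, satisfy
\[
p_\xi=-\mu(\Phi+\delta\Theta)_\xi-\delta\,\frac{\xi+k\delta\xi^3}{p},\qquad
q_\xi=\mu(\Phi+\delta\Theta)_\xi-\delta\,\frac{\xi+k\delta\xi^3}{q}.
\]
We prescribe $p(-R)=q(-R)=\mu r$. For $\delta=0$ the solutions are
$p=\mu(r-\Phi)>0$ and $q=\mu(r+\Phi)>0$. For small $\delta$ they therefore exist
in $[-R,R]$ and depend smoothly on $(r,\mu,\delta)$.

Outside the strip there is no damping, so a solution that leaves the strip comes
back with the opposite velocity. Hence the two arcs belong to a closed orbit if
$p(R)=q(R)$, that is, if
\[
-2\mu+\int_{-R}^R(\xi+k\delta\xi^3)\Bigl(\frac1q-\frac1p\Bigr)d\xi=0 .
\]
At $\delta=0$ the left-hand side equals $2(I(r)-\mu^2)/\mu$. The implicit function
theorem gives a solution $\mu_\eps=\sqrt I+O(\eps^2)$ in $C^1[r_1,r_2]$, which is
strictly decreasing for small $\eps$.

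We compare this orbit with the undamped one that has speed $\mu r$ at $x=0$.
Outside the strip their energies differ by $O(\eps^2)$, and so do the times spent
there. The times spent inside the strip differ by
\[
\eps\int_{-R}^R\Bigl(\frac1p+\frac1q-\frac{2}{\mu r}\Bigr)d\xi+O(\eps^3)
=\frac{2\eps J(r)}{\mu}+O(\eps^3).
\]
This proves \eqref{e:thin}.
\end{proof}

Since $\mu_\eps(r_1)>\mu_\eps(r_2)$, monotonicity fails whenever the period
\eqref{e:thin} is smaller at $r_1$ than at $r_2$.

\begin{example}[A hard spring]\label{x:hard}
Let $k=1$. Take $\Phi$ odd, with $\Phi_\xi<0$ in $[0,1)$ and $\Phi_\xi\ge0$ in
$(1,\infty)$, and let $\Theta=0$ in $[-1,1]$. Then (f) holds with $a=\eps$, and so
do (g) and the first inequality in (s). Since $\xi\Phi\le0$, both $I$ and $r^2I$
are positive and have negative derivative. The undamped solution of amplitude $B$
has period
\[
4\int_0^{\pi/2}\Bigl(1+\tfrac12B^2(1+\sin^2\varphi)\Bigr)^{-1/2}d\varphi ,
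\]
so $T_0$ is strictly decreasing. Fix any $r_2>r_1>\max|\Phi|$. For small $\eps$,
formula \eqref{e:thin} gives $T(\mu_\eps(r_1))<T(\mu_\eps(r_2))$.
\end{example}

In the next two examples $g(x)=x$, so that $T_0\equiv2\pi$. It is then enough to
obtain
\begin{equation}\label{e:goal}
\frac{J(r_1)^2}{I(r_1)}<\frac{J(r_2)^2}{I(r_2)} .
\end{equation}

\begin{example}[Three changes of sign]\label{x:three}
Let $n=1000$, $R=n+2$, $r_1=\sqrt{1+1/n}$ and $r_2=2$. Consider first the odd step
function $\Phi_0$ which equals $-1/2$ in $(0,1)$, equals $-1$ in $(n,n+1/n)$, and
vanishes in the rest of $(0,\infty)$. For this function
\[
I(r_1)\ge2n,\qquad J(r_1)\le\frac83,\qquad I(r_2)\le1,\qquad J(r_2)\ge\frac1{15}.
\]
So \eqref{e:goal} holds, because $32/(9n)<1/225$. It still holds for every smooth
odd $\Phi$ with $|\Phi|\le1$ that is close enough to $\Phi_0$ in $L^1(-R,R)$.

We choose such a $\Phi$, negative in $(0,n+1)$ and zero in $[n+1,\infty)$, whose
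derivative vanishes in $(0,n+1)$ only at three points $\xi_1<\xi_2<\xi_3$ and
changes sign at each of them. We also take $\Theta=0$ in $[-\xi_3,\xi_3]$. Then
$I>0$ and $dI/dr<0$. The even function $f_\eps$ changes sign three times in
$(0,\infty)$ and satisfies (L) with $b=\eps\xi_3$. Thus the limit cycle is unique
for every $\mu>0$, but $T(\mu_\eps(r_1))<T(\mu_\eps(r_2))$ for small $\eps$.
\end{example}

\begin{example}[A damping that is not even]\label{x:odd}
Take $\Phi$ such that $\Phi_\xi<0$ in an interval $(\xi_1,\xi_2)$ containing $0$,
$\Phi_\xi\ge0$ elsewhere, and
\[
-\tfrac12\le\Phi\le1=\Phi(\xi_1),\qquad \int_{-R}^R\xi\Phi\,d\xi>0 .
\]
Such a function is obtained by smoothing the step function which equals $1$ in
$(-1.1,-1)$, equals $-1/2$ in $(-1,0)$, and vanishes elsewhere. Let $\Theta=0$ in
$[\xi_1,\xi_2]$. Then $f_\eps$ is negative in an interval containing $0$, is
nonnegative outside it, and has positive integral over $\R$.

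We have $I(r)\to+\infty$ as $r\to1^+$, while $I(r)<0$ for large $r$. Let $r_0>1$
be the first zero of $I$. Since $I$ is analytic, $I>0$ and $dI/dr<0$ in a left
neighborhood of $r_0$. Moreover, $J^2/I\to\infty$ as $r\to r_0^-$. So
\eqref{e:goal} holds for suitable $r_1<r_2$ in that neighborhood. Lemma
\ref{l:thin} then yields a branch of periodic solutions, depending continuously on
$\mu$, whose period is smaller at the largest value of $\mu$ than at the smallest.
\end{example}

\appendix
\section{Appendix}\label{s:app}

We prove Proposition \ref{p:cycle}, using from the previous sections only
Subsection \ref{ss:arcs}.

Existence follows from Dragilev's theorem \cite{Dragilev}, see also
\cite[Theorem 5.1]{Ye}, which reads as follows. Let $F$ and $g$ be locally
Lipschitz, with $xg(x)>0$ for $x\ne0$ and $G(\pm\infty)=\infty$. Suppose that
$xF(x)<0$ for small $x\ne0$, and that $F(-x)\le c_1<c_2\le F(x)$ for all large $x$
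and some constants $c_1,c_2$. Then \eqref{e:sys} has a closed orbit. These
hypotheses follow from (L) and (g).

Consider any closed orbit. By \eqref{e:pq},
\[
\Bigl(\log\frac pq\Bigr)'=-h\Bigl(\frac1p+\frac1q\Bigr)
+g\Bigl(\frac1{q^2}-\frac1{p^2}\Bigr).
\]
The function $\log(p/q)$ vanishes at $0$ and, by Lemma \ref{l:D}, tends to $0$ at
$A$. Using that lemma again, we get
\[
\int_0^Th(x(t))\,dt=2\int_0^Ah\Bigl(\frac1p+\frac1q\Bigr)dx
=2\int_0^Ag\Bigl(\frac1{q^2}-\frac1{p^2}\Bigr)dx>0 .
\]
The divergence of \eqref{e:sys} is $-h$. Hence every closed orbit is hyperbolic
and stable.

Suppose there were two closed orbits, and take a nonperiodic orbit between them.
By the Poincar\'e--Bendixson theorem it would approach a closed orbit as
$t\to-\infty$, which contradicts stability. So the closed orbit is unique.

The regularity of $V$, $T$, $x$ and $\dot x$ follows from the implicit function
theorem, applied to the return map on the positive $y$-axis. The regularity of
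$t_A$, and hence of $A$, follows from the same theorem, because
$\ddot x(t_A)=-g(A)\ne0$. \qed

\end{document}
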